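\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Characterization of the mutual funds of continuous incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
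\maketitle

\begin{abstract}
For continuous prices in an arbitrary filtration, we determine the smallest family of mutual funds that serves all expected utility investors with intermediate consumption and private risks. For investors in terminal wealth we also give a necessary and sufficient condition for fund separation. Neither result assumes any form of market completeness.
\end{abstract}

\section{Introduction}

Mutual fund theorems go back to Tobin \cite{To}. Such a theorem says that a few portfolios, chosen without reference to preferences, serve every investor as well as the whole market does. In one period, Cass and Stiglitz \cite{CS} described the utilities for which separation holds in every market, and Ross \cite{Ro} described the markets in which it holds for every concave utility.

In continuous time, Merton \cite{Me1}, \cite{Me2} proved that one risky fund is enough when the coefficients are constant, and that $m+1$ are enough when they are driven by $m$ Markov state variables. The second result is an upper bound. It does not say which state variables are actually hedged; see Fama \cite{Fa} for the role of this question in asset pricing. Other sufficient conditions were found by Chamberlain \cite{Ch}, Khanna and Kulldorff \cite{KK}, Nielsen and Vassalou \cite{NV} and Dokuchaev \cite{Do}.

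The continuous-time counterpart of Ross's problem was posed by Schachermayer, S\^irbu and Taflin \cite{SST}: in which markets does the mutual fund theorem hold? For investors in terminal wealth, they showed that it holds if the European options on the num\'eraire portfolio $N$ can be replicated by trading in $N$. Their converse assumes \emph{weak completeness}, namely that these options can be replicated in the whole market. This excludes the usual models with a partly unhedgeable risk premium. To our knowledge, no necessary and sufficient condition has been obtained for general incomplete markets, for one fund or for several.

\medskip
We solve this problem for continuous prices and any number of funds. Let $\Pi\xi$ be the quadratic hedge of a claim $\xi$. Let $\cG$ be the smallest $\sigma$-field that makes $N$ measurable and is stable under conditional expectations and under $\Pi$. We show that a family of funds $\cS$ serves all investors if and only if
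$$
\Pi\xi\in\cS\qquad\mbox{for every }\xi\in L^2(\cG)
$$
(Theorem \ref{main}). Here investors consume at finitely many dates and may face private risks independent of the market, such as taste shocks. Necessity already follows from time-additive utilities, but our proof does use the private risks. For the narrower class of investors in terminal wealth the condition is sufficient and not necessary. For that class Theorem \ref{terminal} gives an exact criterion of Ross's type. Prices with jumps, which are allowed in \cite{SST}, are not treated.

Sufficiency rests on the conditional Jensen inequality, as in \cite{Ro} and \cite{Ch}. For necessity we study the set of all indirect utilities at a given date. By time consistency this set is stable under a few operations, and we show that these force the marginal utilities to span the whole $L^2$ space of a $\sigma$-field. We also use the link between small perturbations of a utility problem and quadratic hedging, for which see Kramkov and S\^irbu \cite{KSi}.

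\medskip
Section \ref{s2} describes the market and the investors. The results are stated and proved in Section \ref{s3}. Two standard arguments, on dynamic programming and on the existence of optimizers, are given in the Appendix.

\section{Notation and preliminaries}\label{s2}

Let $(\Omega,\cF,(\cF_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\cF_0$ trivial and $\cF=\cF_T$. All sub-$\sigma$-fields contain the null sets. A process is called $\cH$-measurable if each of its values is.

We write $E_t=E[\,\cdot\,|\cF_t]$ and identify $\xi\in L^2$ with the c\`adl\`ag martingale $\xi_t=E_t\xi$. Stochastic integrals are denoted by $k\cdot\xi$ and stochastic exponentials by $\cE$. A \emph{stable subspace} is a closed space $\cS$ of centred variables in $L^2$ such that $k\cdot L\in\cS$ whenever $L\in\cS$ and $k$ is bounded and predictable. Its localized class is $\cS_{loc}$, and $\Pi_\cS$ is the orthogonal projection of $L^2$ onto $\cS$.

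\begin{proposition}\label{KW}\textbf{(Kunita and Watanabe \cite{KW}; Jacod \cite{Ja1}, Chapter IV)}
For $\xi\in L^2$, $L\in\cS$ and bounded predictable $k$,
$$
\br{\xi,L}=\br{\Pi_\cS\xi,L},\qquad \Pi_\cS(k\cdot\xi)=k\cdot\Pi_\cS\xi .
$$
In particular $\Pi_\cS$ commutes with every $E_t$.
\end{proposition}

Suppose that $L^2(\cH)$ is invariant under every $E_t$. Then the square integrable martingales of the filtration $(\cH\cap\cF_t)$ are exactly the elements of $L^2(\cH)$. This is the immersion property of Br\'emaud and Yor \cite{BY}.

\bigskip
\textbf{Assumptions on the market.} The bank account is equal to $1$.

\smallskip
(A) The price $S$ is a continuous $\mathbb R^d$-valued semimartingale, with local martingale part $M$. We denote by $\cM$ the stable subspace of square integrable integrals $H\cdot M$, and we call $\Pi\xi\triangleq\Pi_\cM\xi$ the \emph{hedge} of $\xi$.

\smallskip
(B) $S=S_0+M+\br{M,W}$ for some $W\in\cM$.

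\bigskip
Condition (B) is the usual structure condition, with a square integrable market price of risk. The strictly positive wealth processes starting from $1$ are
$$
X^L=\cE(L+\br{L,W}),\qquad L\in\cM_{loc}.
$$
The \emph{num\'eraire portfolio} is $N=X^W=\exp(W+\frac12\br W)$. The variables $\log N_t$ are integrable, and
\begin{equation}\label{units}
X^L=N\,\cE(L-W).
\end{equation}
For $r\le s$ and $L\in\cM_{loc}$ set $\ell^L_{r,s}=L_s-L_r-\frac12(\br L_s-\br L_r)$. Then
\begin{equation}\label{log}
E_r\ell^L_{r,s}=-\tfrac12E_r[\br L_s-\br L_r]\in[-\infty,0].
\end{equation}
This is clear where the right side is finite. Elsewhere it follows from $\ell^L_{r,s}=2\ell^{L/2}_{r,s}-\frac14(\br L_s-\br L_r)$ and $E_r\exp(\ell^{L/2}_{r,s})\le1$.

A \emph{family of funds} is a stable subspace $\cS\subset\cM$. Trading in the funds and the bank account produces the wealth processes $X^L$ with $L\in\cS_{loc}$. The number of risky funds is the least number of martingales that generate $\cS$.

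\begin{definition}
An \emph{investor} starting at time $s$ consists of
\begin{itemize}
\item[(i)] dates $s=t_0\le t_1\le\dots\le t_n\le T$;
\item[(ii)] private signals $\eta=(\eta_1,\dots,\eta_n)$ with finitely many values, defined on an auxiliary space and independent of $\cF$;
\item[(iii)] a real utility $U(c,\eta)$, concave and nondecreasing in $c\in(0,\infty)^n$.
\end{itemize}
The investor is \emph{time-additive} if $U=\sum_kU_k(c_k,\eta_1,\dots,\eta_k)$, and \emph{terminal} if $n=1$, $t_1=T$ and $\eta$ is constant.
\end{definition}

At $t_k$ the investor learns $\eta_k$ and then consumes $c_k$. Steps with equal dates take place in the order of their indices. A \emph{policy in $\cS$} specifies an element $L^k\in\cS_{loc}$ for each value of $(\eta_1,\dots,\eta_{k-1})$, and an $\cF_{t_k}$-measurable fraction $p_k\in(0,1)$ for each value of $(\eta_1,\dots,\eta_k)$. From an initial wealth $x_0$ it produces the \emph{plan} $c$ and the remaining wealths $x_k$ given by
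$$
c_k+x_k=x_{k-1}X^{L^k}_{t_k}/X^{L^k}_{t_{k-1}},\qquad c_k=p_k(c_k+x_k).
$$
A sum of plans in $\cS$ is a plan in $\cS$ for the sum of the initial wealths. Requiring strict positivity costs nothing, since a small amount can be kept in cash.

\begin{definition}
Let $s=0$ and $x_0=1$. The family $\cS$ \emph{serves} the investor if the supremum of $EU(c,\eta)$ over the plans in $\cS$ equals the supremum over the plans in $\cM$. An expectation is $-\infty$ when the negative part is not integrable.
\end{definition}

Other initial wealths are absorbed in $U$. By (\ref{units}) and (\ref{log}),
$E\log X^L_T=E\log N_T-\frac12E\br{L-W}_T$. Since $\cS$ is closed,
\begin{equation}\label{WinS}
\cS\mbox{ serves the terminal investor }U=\log\quad\Longleftrightarrow\quad W\in\cS .
\end{equation}

\section{Characterization of the mutual funds}\label{s3}

\begin{definition}
A $\sigma$-field $\cH\subset\cF$ is \emph{saturated} if $N$ is $\cH$-measurable and $L^2(\cH)$ is invariant under $\Pi$ and under every $E_t$.
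\end{definition}

The $\sigma$-field $\cF$ is saturated, and so is any intersection of saturated $\sigma$-fields. Let $\cG$ be the smallest one, and let $\cS^*$ be the stable subspace generated by $\Pi L^2(\cG)$. These objects depend only on the market, and their definition involves no utility maximization.

\begin{theorem}\label{main}
For a family of funds $\cS$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cS$ serves every investor;
\item[(ii)] $\cS$ serves every time-additive investor;
\item[(iii)] $\cS\supset\cS^*$.
\end{itemize}
In particular, $k$ risky funds can serve every investor if and only if $\cS^*$ is generated by $k$ martingales.
\end{theorem}

For the single fund $N$, closure under $\Pi$ can be dropped. Let $\cG^0$ be the smallest $\sigma$-field that makes $N$ measurable and whose $L^2$ space is invariant under every $E_t$. It is generated by iterated conditional expectations of functions of $N$, as in Hoover and Keisler \cite{HK}.

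\begin{corollary}\label{one}
The num\'eraire portfolio and the bank account serve every investor if and only if $E[G\,|\,\cG^0]=0$ for every $G\in\cM$ with $\br{G,W}=0$, that is, for every square integrable gain that carries no risk premium.
\end{corollary}

To treat terminal investors, let $\cU$ be the class of $C^1$ functions $U=\log+u$ on $(0,\infty)$ such that $u$ and $xu'(x)$ are bounded, $u$ has a limit at $\infty$, and $U-\gamma\log$ is concave and nondecreasing for some $\gamma>0$. Put $\cX(\cS)=\{X^L_T:L\in\cS_{loc}\}$. A payoff is \emph{$\cS$-efficient} if it maximizes $EU(X)$ over $\cX(\cS)$ for some $U\in\cU$.

\begin{theorem}\label{terminal}
A family $\cS$ serves every terminal investor if and only if $W\in\cS$ and
\begin{equation}\label{ross}
E[G\,|\,\hat X]=0
\end{equation}
for every $\cS$-efficient payoff $\hat X$ and every $G\in\cM$ orthogonal to $\cS$.
\end{theorem}

\begin{remark}\rm
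Condition (\ref{ross}) says that $\Pi F(\hat X)\in\cS$ for every bounded Borel $F$. It applies to $\hat X=N_T$. If the claim to $F(N_T)$ units of $N$ can be replicated in the market, that is, if $F(N_T)\in\mathbb R+\cM$, it can therefore be replicated with the funds. For continuous prices this is the converse of \cite{SST}.
\end{remark}

\begin{remark}\rm
Closure under $\Pi$ cannot be dropped in Theorem \ref{main}. Let $B^1,\dots,B^4$ be independent Brownian motions. Let $\theta:\mathbb R\to(1,2)$ and $\rho:\mathbb R\to(0,1)$ be continuous and strictly increasing, and put
$$
Y=\rho(B^3)\cdot B^2+\sqrt{1-\rho(B^3)^2}\cdot B^4,\qquad
S=\Big(B^1+\int_0^\cdot\theta(Y_t)dt,\ B^2,\ B^3\Big).
$$
Then $\cG^0=\sigma(B^1,Y)$, which is independent of $B^3$. However, the bracket of $\Pi Y_T=\rho(B^3)\cdot B^2$ determines $B^3$, so $\cS^*=\cM$. The third asset has no risk premium and is independent of $N$ and of the Sharpe ratio. It is needed because it hedges changes in how well the Sharpe ratio can be hedged.
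\end{remark}

\begin{remark}\rm
Terminal investors may need fewer funds. Let $T=3$ and $S=(B^1+\int\theta\,dt,B^2)$. Take $\theta=1$ on $[0,1]$, followed on the next two unit intervals by the values $1,2$ or $2,1$ according to the sign of $B^2_1$. Since $\br W_T=6$ is deterministic, every option on $N_T$ is replicated by trading in $N$. Replacing a payoff $X$ by $E[X|N_T]$ shows that $N$ serves all terminal investors. But the sign of $B^2_1$ is $\cG^0$-measurable, so $N$ does not serve all investors.
\end{remark}

Most of the work lies in the implication from (ii) to (iii) in Theorem \ref{main}. We construct a $\sigma$-field from the indirect utilities of the whole market, show that the funds must hedge all its claims, and then enlarge it to a saturated one.

A \emph{test investor} is a time-additive investor such that, for each value of the signals,
$$
U_k(e^h)=\alpha_kh+b_k(h),
$$
where $\alpha_k\ge0$ and $b_k$ is bounded and nondecreasing with Lipschitz derivative. Examples of such utilities are $0$, $\log c$ and $-1/(1+c)$. For a test investor starting at $s$, let
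$$
v(h)\triangleq\operatorname*{ess\,sup}_cE_s\,U(c,\eta),
$$
where $c$ runs over the plans in $\cM$ with initial wealth $e^hN_s$, and $E_s$ also averages over $\eta$. Let $\cK_s$ be the set of all random functions $v$ obtained in this way.

\begin{proposition}\label{dp}
Let $v\in\cK_s$.
\begin{itemize}
\item[(i)] The variable $v(0)$ is integrable, and $v$ has a version such that $x\mapsto v(\log x)$ is concave and $v(h)=\alpha h+b(h)$ with $\alpha\ge0$ deterministic. For a deterministic $C$, the oscillation of $b$ is at most $C$, $0\le b'\le C$, and $b'$ is $C$-Lipschitz. In particular $b'(h)\to0$ as $h\to\infty$.
\item[(ii)] $\cK_s$ is a convex cone, invariant under translations of $h$. It contains $h+\log N_s$ and $-1/(1+e^hN_s)$.
\item[(iii)] For $\delta>0$, $\cK_s$ contains
$$
v^\delta(h)=\sup_{0<p<1}\big\{\delta(h+\log(pN_s))+v(h+\log(1-p))\big\}.
$$
\item[(iv)] For $r\le s$, $\cK_r$ contains $h\mapsto\operatorname*{ess\,sup}_{L\in\cM_{loc}}E_r\,v(h+\ell^L_{r,s})$.
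\item[(v)] If $\cS$ serves every test investor, then
$$
\sup_{L\in\cS_{loc}}E\,v(\ell^L_{0,s})=\sup_{L\in\cM_{loc}}E\,v(\ell^L_{0,s}).
$$
\end{itemize}
\end{proposition}

The proof is in the Appendix. Private signals are used only to make $\cK_s$ closed under addition. By (ii), for $0<\eps$ with $\eps\alpha<1$ the cone also contains
\begin{equation}\label{veps}
v_\eps(h)\triangleq(1-\eps\alpha)(h+\log N_s)+\eps v(h)=h+(1-\eps\alpha)\log N_s+\eps b(h).
\end{equation}
Set
$$
\cD_s\triangleq\{b'(0):v\in\cK_s\},\qquad\cH_s\triangleq\sigma(\cD_s)\subset\cF_s .
$$
Then $\cD_s$ is a convex cone of bounded variables, and it contains every $b'(h)$. The increments $v(h)-v(0)$ are $\cH_s$-measurable. Taking $v(h)=-1/(1+e^hN_s)$ and $h\to\infty$ shows that $N_s$ is $\cH_s$-measurable too.

\begin{lemma}\label{algebra}
The constants and $\cD_s$ span a dense subspace of $L^2(\cH_s)$.
\end{lemma}

\begin{proof}
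Let $\cL$ be the closed span. It contains $v(h)-v(0)=\alpha h+\int_0^hb'$ for every $v\in\cK_s$.

Suppose first that $\alpha=1$, so that $v'\ge1$, and let $\delta<1/2$. The substitution $p=\delta y$ in Proposition \ref{dp}(iii) gives
\begin{multline*}
\frac{v^\delta(h)-v(h)}{\delta}-h-\log(\delta N_s)\\
=\sup_{0<y<1/\delta}\Big\{\log y+\frac{v(h+\log(1-\delta y))-v(h)}{\delta}\Big\}.
\end{multline*}
By concavity in wealth, the last quotient is at most $-yv'(h)$. Hence the supremum is at most $-1-\log v'(h)$. The choice $y=1/v'(h)\le1$ attains this bound up to an error $O(\delta)$, uniformly in $\omega$.

Subtract the same identity at $h=0$ and let $\delta\to0$. We obtain $\log v'(0)-\log v'(h)\in\cL$. As $h\to\infty$, bounded convergence gives $\log v'(0)\in\cL$.

Now take any $\xi=b'(0)\in\cD_s$ and apply this to $v_\eps$. We find that $\log(1+\eps\xi)\in\cL$ for all small $\eps>0$. The power series in $\eps$ converges in $L^\infty$, so its coefficients belong to $\cL$. Thus $\xi^k\in\cL$ for all $k$.

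Since $\cD_s$ is a convex cone, $(\sum_j\lambda_j\xi^{(j)})^k\in\cL$ for all $\lambda_j\ge0$ and $\xi^{(j)}\in\cD_s$. Comparing coefficients in $\lambda$ shows that $\cL$ contains the algebra generated by $\cD_s$. The monotone class theorem concludes the proof.
\end{proof}

For $r\le s$ and $\xi\in L^2$ define the quadratic form
$$
q^\cS_{r,s}(\xi)\triangleq E_r\big[\br{\Pi_\cS\xi}_s-\br{\Pi_\cS\xi}_r\big].
$$
It is continuous from $L^2$ to $L^1$, and it is unchanged when a constant is added to $\xi$.

\begin{lemma}\label{expansion}
Let $\beta$ be an $\cF_s$-measurable random function with $\beta(0)=0$, $|\beta|\le C$, $|\beta'|\le C$ and $\beta'$ $C$-Lipschitz. Put $\xi=\beta'(0)$ and $q=q^\cS_{r,s}(\xi)$. For $0<2C\eps<1$,
$$
(1-2C\eps)\frac{\eps^2q}{2}\le\operatorname*{ess\,sup}_{L\in\cS_{loc}}E_r\big[\ell^L_{r,s}+\eps\beta(\ell^L_{r,s})\big]\le\frac1{1-2C\eps}\,\frac{\eps^2q}{2}.
$$
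\end{lemma}

\begin{proof}
Write $\Delta=L_s-L_r$, $\Gamma=\br L_s-\br L_r$, $\ell=\Delta-\Gamma/2$ and $a=E_r\Gamma$. On $\{a=\infty\}$ the conditional expectation is $-\infty$, by (\ref{log}). On $\{a<\infty\}$ we have $E_r\Delta^2=a$. The inequality $|\beta(\ell)-\xi\Delta|\le\frac C2(\Gamma+\Delta^2)$ then gives
$$
\Big|E_r[\ell+\eps\beta(\ell)]+\frac a2-\eps E_r[\xi\Delta]\Big|\le C\eps a .
$$
By Proposition \ref{KW}, $E_r[\xi\Delta]\le\sqrt{qa}$. Maximizing over $a$ yields the upper bound. For $L=\eps\Pi_\cS\xi$ we have $a=\eps^2q$ and $E_r[\xi\Delta]=\eps q$, which yields the lower bound.
\end{proof}

\begin{lemma}\label{backward}
Let $r\le s$ and $\xi\in L^2(\cH_s)$.
\begin{itemize}
\item[(i)] The variables $E_r\xi$ and $q^\cM_{r,s}(\xi)$ are $\cH_r$-measurable.
\item[(ii)] If $\cS$ serves every test investor, then $\Pi\xi\in\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $v\in\cK_s$, and let $w_\eps\in\cK_r$ be obtained from $v_\eps$ by Proposition \ref{dp}(iv). Lemma \ref{expansion}, with $\beta=b(h+\cdot)-b(h)$, gives
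$$
w_\eps(h)=h+(1-\eps\alpha)E_r\log N_s+\eps E_rb(h)+\frac{\eps^2}{2}q^\cM_{r,s}(b'(h))+O(\eps^3).
$$
The difference $w_\eps(h)-w_\eps(0)$ is $\cH_r$-measurable for every small $\eps$. Hence so are its coefficients
$$
E_r[b(h)-b(0)]\qquad\mbox{and}\qquad q^\cM_{r,s}(b'(h))-q^\cM_{r,s}(b'(0)).
$$
Divide the first by $h$ and let $h\to0$. In the second let $h\to\infty$, so that $b'(h)\to0$ in $L^2$. This proves (i) for $\xi\in\cD_s$.

Since $\cD_s$ is closed under addition, the bilinear form associated with $q^\cM_{r,s}$ is $\cH_r$-measurable on $\cD_s\times\cD_s$. So (i) holds on the span of $\cD_s$ and the constants. By Lemma \ref{algebra} it holds on $L^2(\cH_s)$.

(ii) Apply Proposition \ref{dp}(v) to $v_\eps$, and Lemma \ref{expansion} with $r=0$ to both sides. The terms of order $\eps^2$ give $\|\Pi_\cS\xi\|_2=\|\Pi\xi\|_2$ for $\xi\in\cD_s$. As $\cS\subset\cM$, this means $\Pi\xi\in\cS$. Lemma \ref{algebra} extends the conclusion to $L^2(\cH_s)$.
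\end{proof}

The $\sigma$-fields $\cH_s$ need not increase with $s$. We now put them together: let $\cH\triangleq\bigvee_{s\le T}\cH_s$.

\begin{lemma}\label{history}
Let $\xi,\xi'\in L^2(\cH)$. The processes $(E_t\xi)$ and $\br{\Pi\xi,\Pi\xi'}$ are $\cH$-measurable. If $\cS$ serves every test investor, then $\Pi\xi\in\cS$.
\end{lemma}

\begin{proof}
\textit{Step 1: one date.} Let $\zeta\in L^2(\cH_s)$ and $A=\br{\Pi\zeta}$. For $r\le t\le s$,
$$
E_r[A_t-A_r]=q^\cM_{r,t}(E_t\zeta),
$$
which is $\cH_r$-measurable by two applications of Lemma \ref{backward}(i).

A continuous integrable increasing process is the $L^1$ limit of the sums of its conditional increments, along partitions whose mesh tends to $0$. Indeed, if $A$ is bounded, the second moment of the error is at most $E\sum_i(A_{t_{i+1}}-A_{t_i})^2\to0$. The general case follows by considering $A\wedge n$. Hence $A$ is $\cH$-measurable. By polarization, so is $\br{\Pi\zeta,\Pi\zeta'}$ for $\zeta,\zeta'\in L^2(\cH_s)$.

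\smallskip
\textit{Step 2: products.} Let $\xi=\xi^{(1)}\cdots\xi^{(n)}$, where $0=s_0<s_1<\dots<s_n=T$ and $\xi^{(j)}\in L^\infty(\cH_{s_j})$. Backward induction and Lemma \ref{backward}(i) show that
$$
\zeta^{(j)}\triangleq E_{s_j}[\xi^{(j)}\cdots\xi^{(n)}]\in L^\infty(\cH_{s_j}).
$$
For $t\in[s_{j-1},s_j]$ we have $E_t\xi=\xi^{(1)}\cdots\xi^{(j-1)}E_t\zeta^{(j)}$, which is $\cH$-measurable. With $k^{(j)}=\xi^{(1)}\cdots\xi^{(j-1)}1_{(s_{j-1},s_j]}$ it follows that
$$
\xi=E\xi+\sum_jk^{(j)}\cdot\zeta^{(j)},\qquad\Pi\xi=\sum_jk^{(j)}\cdot\Pi\zeta^{(j)}.
$$
The last assertion for $\xi$ now follows from Lemma \ref{backward}(ii). Two products can be written on a common partition, and Step 1 then shows that the bracket of their hedges is $\cH$-measurable. Since the products span a dense subspace of $L^2(\cH)$, the lemma follows.
\end{proof}

So far $\cH$ is known to contain the brackets of the hedges, but not the hedges themselves. The next lemma shows that adding them creates no new fund. The added part behaves like the conditionally Gaussian martingales of Jacod \cite{Ja2}.

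\begin{lemma}\label{extension}
The $\sigma$-field $\hat\cH\triangleq\cH\vee\sigma(\Pi\xi:\xi\in L^2(\cH))$ is saturated. Moreover, $\Pi L^2(\hat\cH)$ lies in the stable subspace generated by $\Pi L^2(\cH)$.
\end{lemma}

\begin{proof}
Let $Q=E[\,\cdot\,|\cH]$. It commutes with every $E_t$, because $E_t$ is self-adjoint and leaves $L^2(\cH)$ invariant. For $\xi\in L^2(\cH)$ put $A=\Pi\xi$ and $R=A-QA$. These variables $R$ form a linear space invariant under every $E_t$. Together with $\cH$ they generate $\hat\cH$.

\smallskip
\textit{Step 1: $R$ is continuous.} Let $D$ be the purely discontinuous part of $QA$ in the filtration $(\cH\cap\cF_t)$. Its quadratic variation is the sum of its squared jumps, so it is purely discontinuous in $(\cF_t)$ as well. Since $A$ is continuous, $ED^2=E[D\,QA]=E[DA]=0$.

\smallskip
\textit{Step 2: brackets of $R$.} Let $\zeta\in L^2(\cH)$. The continuous process $\br{R,\zeta}=\br{\Pi\xi,\Pi\zeta}-[QA,\zeta]$ is $\cH$-measurable by Lemma \ref{history}. For $r\le t$ and $F\in\cH\cap\cF_r$,
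$$
E\big[1_F(\br{R,\zeta}_t-\br{R,\zeta}_r)\big]=E\big[R\,1_F(\zeta_t-\zeta_r)\big]=0,
$$
because $QR=0$. Thus $\br{R,\zeta}$ is a continuous martingale of finite variation in $(\cH\cap\cF_t)$, and it vanishes. In particular $\br R=\br A-\br{QA}$ is $\cH$-measurable.

\smallskip
\textit{Step 3: a total family.} We work in the complexified spaces. The variables $\zeta e^{iR}$ with $\zeta\in L^\infty(\cH)$ are closed under products and conjugation, so they are total in $L^2(\hat\cH)$. Put $Z=\exp(iR+\frac12\br R)$. By Step 2, the variables
$$
\chi=\zeta Z_T,\qquad\zeta\in L^\infty(\cH),\quad\zeta=0\mbox{ on }\{\br R_T>n\}\mbox{ for some }n,
$$
are also total.

Let $\tau=\inf\{t:\br R_t>n\}\wedge T$. The martingale $\zeta_t$ vanishes for $t>\tau$, and the stopped process $Z^\tau$ is bounded. Since $\br{R,\zeta}=0$, the product $\zeta_tZ^\tau_t$ is a bounded martingale. It equals $E_t\chi$, which is therefore $\hat\cH$-measurable. Integration by parts and Proposition \ref{KW} give
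$$
\Pi\chi=Z^\tau\cdot\Pi\zeta+i\,(\zeta_-Z1_{[0,\tau]})\cdot\Pi R,\qquad\Pi R=\Pi(\xi-QA).
$$
Both integrators belong to $\Pi L^2(\cH)$, so $\Pi\chi$ lies in the stated stable subspace. The integrators and the integrands are $\hat\cH$-measurable, and the integrands are left-continuous. Approximation by Riemann sums shows that $\Pi\chi$ is $\hat\cH$-measurable. Finally, $N$ is $\cH$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). Assume (ii). Lemmas \ref{history} and \ref{extension} give $\Pi L^2(\hat\cH)\subset\cS$ and $\cG\subset\hat\cH$. Hence (iii) holds.

Assume (iii) and let $Q=E[\,\cdot\,|\cG]$. This operator commutes with $\Pi$ and with every $E_t$. Therefore $Q\cM\subset\Pi L^2(\cG)\subset\cS$. In particular $W\in\cS$, since $W=\log N-\frac12\br{\log N}$ is $\cG$-measurable.

Let $c$ be a plan in $\cM$ with $EU(c,\eta)>-\infty$. For $j\ge2$, modify its policy in each period by switching to $N$ as soon as the ratio of wealth to $N$ has been multiplied by $j$. Keep the same consumption fractions. The resulting plans $c^j$ equal $c$ for all large $j$, almost surely.

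Fix $j$ and a value of the signals. The variables $\tilde c_k=c^j_k/N_{t_k}$ and $\tilde x_k=x^j_k/N_{t_k}$ are bounded, and by (\ref{units})
$$
\tilde c_k+\tilde x_k=\tilde x_{k-1}+I^k,\qquad I^k\in\cM,\quad E_{t_{k-1}}I^k=0 .
$$
Here $I^k$ depends only on the first $k-1$ signals. Applying $Q$ preserves these relations, adaptedness and strict positivity, and $QI^k\in\cS$. On $[t_{k-1},t_k]$ the continuous martingale $Q\tilde x_{k-1}+(QI^k)_t$ has a strictly positive final value. It is therefore $Q\tilde x_{k-1}$ times the stochastic exponential of an element of $\cS_{loc}$. By (\ref{units}), $Qc^j=(N_{t_k}Q\tilde c_k)_k$ is a plan in $\cS$.

Let $c^0$ be a deterministic plan financed by cash, and let $0<\delta<1$. The utility is bounded below on plans that dominate $\delta c^0$. Jensen's inequality, Fatou's lemma and concavity give
\begin{align*}
\liminf_jEU\big((1-\delta)Qc^j+\delta c^0,\eta\big)&\ge\liminf_jEU\big((1-\delta)c^j+\delta c^0,\eta\big)\\
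&\ge(1-\delta)EU(c,\eta)+\delta EU(c^0,\eta).
\end{align*}
Letting $\delta\to0$ proves (i).

For the last assertion, if $\cS\supset\cS^*$ is generated by $k$ martingales, then their projections on $\cS^*$ generate $\cS^*$, by Proposition \ref{KW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Let $\cS$ be generated by $W$. The gains $G$ in the statement form the orthogonal complement of $\cS$ in $\cM$. So the condition says that $\Pi L^2(\cG^0)\subset\cS$. It is necessary because $\cG^0\subset\cG$.

Conversely, assume it and let $\xi\in L^2(\cG^0)$. In the filtration $(\cG^0\cap\cF_t)$ write $\xi=k\cdot W+\xi'$ with $[\xi',W]=0$. By immersion this is also the Kunita--Watanabe decomposition in $(\cF_t)$. Hence $\Pi\xi=\Pi_\cS\xi=k\cdot W$ is $\cG^0$-measurable. Thus $\cG^0$ is saturated, $\cG=\cG^0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{terminal}]
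By (\ref{WinS}) we may assume $W\in\cS$. We use Lemma \ref{opt} of the Appendix throughout.

\smallskip
\textit{Necessity.} By stopping and scaling it suffices to take $G\in\cM$ orthogonal to $\cS$ with $|G|\le1/2$. Put $P^G=(1+G)P$. Since $G$ is strongly orthogonal to $\cS$, (\ref{units}) shows that $X(1\pm G)\in\cX(\cM)$ for $X\in\cX(\cS)$.

Let $\hat X$ be $\cS$-efficient for $U\in\cU$. By hypothesis it is also optimal in $\cX(\cM)$, so
$$
E[U'(\hat X)X(1\pm G)]\le E[U'(\hat X)\hat X],\qquad X\in\cX(\cS).
$$
The choice $X=\hat X$ gives $E[G\hat XU'(\hat X)]=0$. The same inequality then says that $\hat X$ is optimal in $\cX(\cS)$ under $P^G$ as well.

Apply this to $U(x\,\cdot)$ for $x>0$, and call the optimizer $\hat X^x$. The concave function $x\mapsto\sup_{\cX(\cS)}EU(xX)$ and its analogue under $P^G$ have the common supergradient $E[\hat X^xU'(x\hat X^x)]$ at every $x$. Their difference $E[GU(x\hat X^x)]$ is therefore constant.

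To find the constant, write $U=\log+u$. We have $E\log\hat X^x\ge E\log N_T-2\|u\|_\infty$ and $E[\hat X^x/N_T]\le1$, so $\log\hat X^x$ is bounded in $L^1$. Hence $u(x\hat X^x)\to u(\infty)$ in $L^1$ as $x\to\infty$. Comparison with $N_T$ now shows that $\hat X^x$ is asymptotically optimal for $\log$, so $\log\hat X^x\to\log N_T$ in $L^1$. Since $EG=0$, the constant is $E[G\log N_T]$. It does not depend on $U$.

Let $F\in C_c^\infty(0,\infty)$. For small $|\lambda|$ we have $U+\lambda F\in\cU$. Denote its values under $P$ and $P^G$ by $\psi(\lambda)$ and $\psi^G(\lambda)$, and its optimizer by $X_\lambda$. Then
$$
\lambda EF(\hat X)\le\psi(\lambda)-\psi(0)\le\lambda EF(X_\lambda),
$$
and likewise under $P^G$. As $\lambda\to0$, $X_\lambda$ is asymptotically optimal for $U$, so it tends to $\hat X$ in probability. Thus $\psi'(0)=EF(\hat X)$ and $(\psi^G)'(0)=E[(1+G)F(\hat X)]$. Since $\psi^G-\psi$ is constant, $E[GF(\hat X)]=0$. This proves (\ref{ross}).

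\smallskip
\textit{Sufficiency for $U\in\cU$.} Let $\hat X$ be the optimizer in $\cX(\cS)$ and put $Z=\hat XU'(\hat X)$. This variable is bounded above and away from $0$, and $\Pi Z\in\cS$ by (\ref{ross}). Set
$$
L^*=(1/Z_-)\cdot\Pi Z\in\cS,\qquad X^*=N_T\,\cE(L^*)_T\in\cX(\cS).
$$
For $L\in\cM_{loc}$ we have $d\br{Z,L}=Z_-\,d\br{L^*,L}$. By It\^o's formula $Z\,\cE(L)/\cE(L^*)$ is then a positive local martingale. Hence
\begin{equation}\label{num}
E[ZX/X^*]\le EZ,\qquad X\in\cX(\cM).
\end{equation}
Optimality of $\hat X$ gives $E[ZX^*/\hat X]\le EZ$. Adding (\ref{num}) for $X=\hat X$ and using $y+1/y\ge2$, we get $\hat X=X^*$. So (\ref{num}) says that $\hat X$ is optimal in $\cX(\cM)$.

\smallskip
\textit{Sufficiency in general.} Let $u$ be smooth, concave and nondecreasing on $[0,\infty)$, and constant for large arguments. Then $\log+ku\in\cU$, so $\cS$ serves $u+k^{-1}\log$. In either market the value of this utility tends to that of $u$ as $k\to\infty$. The upper bound follows from $E\log X\le E\log N_T$, and the lower bound from keeping a small amount in cash. Hence $\cS$ serves $u$.

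Finally let $U$ be any terminal utility and $0<\delta<1$. The function $U(\delta+(1-\delta)\,\cdot)$ is a pointwise limit of minorants $u$ of the above kind, uniformly bounded below. By Fatou's lemma the value of $U$ in $\cS$ is at least
$$
EU(\delta+(1-\delta)X)\ge\delta U(1)+(1-\delta)EU(X)
$$
for each $X\in\cX(\cM)$. Let $\delta\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{dp}]
For a policy $\pi$ in $\cM$, let $c^\pi$ be its plan from the initial wealth $N_s$. Put $J^\pi(h)=E_sU(e^hc^\pi,\eta)$, computed with a regular conditional law of $(c^\pi,\eta)$. By (\ref{units}), $E_s[c^\pi_k/N_{t_k}]\le1$. So $\log^+c^\pi_k$ is integrable and $E_s\log c_k^\pi\le E_s\log N_{t_k}$, for each value of the signals. With $\alpha=E\sum_k\alpha_k$ we have
$$
J^\pi(h)=\alpha h+a^\pi+\beta^\pi(h).
$$
Here $a^\pi\in[-\infty,\infty)$ is bounded above by a fixed integrable variable. The function $\beta^\pi$ is nondecreasing, and $|\beta^\pi|$, its derivative and the Lipschitz constant of its derivative are bounded by a constant independent of $\pi$ and $\omega$. For the policy that holds $N$ and always consumes one half, $a^\pi$ is integrable.

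Choose countably many policies $\pi_j$ that realize the essential supremum at every rational $h$, and take the version $v=\sup_jJ^{\pi_j}$. By the uniform Lipschitz bound, each $\pi$ satisfies $J^\pi\le v$ on $\mathbb R$ almost surely. Policies can be pasted along a countable $\cF_s$-measurable partition. Hence, for every $\cF_s$-measurable real $\ell$ and every $\gamma>0$, there is a policy $\pi$ with
\begin{equation}\label{paste}
v(\ell)-\gamma\le J^\pi(\ell)\le v(\ell).
\end{equation}

(i) The function $b=\sup_j(a^{\pi_j}+\beta^{\pi_j})$ is nondecreasing, Lipschitz and semiconvex, and has bounded oscillation, all with deterministic constants. Also $b(0)$ is integrable. Averaging two plans shows that $x\mapsto v(\log x)$ is concave. This means $v''\le v'$ in the sense of distributions, so $b''$ is bounded on both sides. Finally, $b'$ is integrable on $\mathbb R$ and Lipschitz, so it tends to $0$ at infinity.

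(ii) Multiplying the utilities, or their arguments, by a positive constant gives multiples and translates. The two listed functions come from a single consumption at $s$.

Inserting a date with zero utility and a constant signal does not change $v$, since an arbitrarily small fraction may be consumed there. Two test investors may therefore be given the same dates. Add a first step at $s$, with zero utility, whose signal is a fair coin. According to the coin, continue as the first or as the second investor, with doubled utility. The indirect utility of this test investor is the sum of the two.

(iii) Add a first step at $s$ with a constant signal and utility $\delta\log$. A policy is a pair $(p,\pi)$ with $p$ $\cF_s$-measurable, and its conditional utility is $\delta(h+\log(pN_s))+J^\pi(h+\log(1-p))$. Apply (\ref{paste}).

(iv) Let the same investor start at $r$. By (\ref{units}), a policy consists of an element $L\in\cM_{loc}$, which turns $e^hN_r$ into $\exp(h+\ell^L_{r,s})N_s$, followed by a policy $\pi$ from $s$ on. Its conditional utility is $E_rJ^\pi(h+\ell^L_{r,s})$. Apply (\ref{paste}).

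(v) By (\ref{WinS}), $W\in\cS$. Let the investor start at $0$. The argument of (iv) shows that the value in $\cS$ is at most the left side, and that the value in $\cM$ equals the right side. The two values coincide and $\cS\subset\cM$.
\end{proof}

For the last lemma we use the following fact from Kramkov and Schachermayer (\cite{KS}, Proposition 3.1). If a price process admits an equivalent local martingale measure, then the set of nonnegative variables dominated by the final value of a nonnegative wealth process starting from $1$ is closed in probability.

\begin{lemma}\label{opt}
Let $W\in\cS$ and $U\in\cU$.
\begin{itemize}
\item[(i)] $EU$ has a unique maximizer $\hat X$ in $\cX(\cS)$, and $\log X_j\to\log\hat X$ in $L^1$ for every maximizing sequence.
\item[(ii)] Let $P'$ have a bounded density, and let $X^*\in\cX(\cS)$ have an integrable logarithm. Then $X^*$ maximizes $E'U$ over $\cX(\cS)$ if and only if $E'[U'(X^*)X]\le E'[U'(X^*)X^*]$ for all $X\in\cX(\cS)$.
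\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\cX(\cS)$ is convex and the value is finite. Since $U-\gamma\log$ is concave,
$$
U\Big(\frac{x+y}2\Big)-\frac{U(x)+U(y)}2\ge\gamma\log\cosh\Big(\frac{\log x-\log y}2\Big).
$$
By Jensen's inequality, the logarithms of a maximizing sequence form a Cauchy sequence in $L^1$. Call the limit $\log X$. As $U(e^h)$ is Lipschitz in $h$, $EU(X)$ equals the value.

Apply the fact quoted above to a finite set of martingales generating $\cS$. It gives $X/N_T\le1+L_T$ with $L\in\cS_{loc}$ and $1+L\ge0$. Since $X>0$, the process $1+L$ is strictly positive, so $N_T(1+L_T)\in\cX(\cS)$. This payoff equals $X$ because $U$ is strictly increasing. Interlacing two maximizing sequences shows that the limit is unique.

(ii) Sufficiency follows from concavity. For necessity, consider the quotients $\delta^{-1}[U(X^*+\delta(X-X^*))-U(X^*)]$ for $0<\delta\le1/2$. They have nonpositive expectation under $P'$, and they are uniformly bounded below because $xU'(x)$ is bounded. Fatou's lemma gives the inequality.
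\end{proof}

\end{document}
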